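\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\se}{\sigma_{\mathrm{ess}}}
\newcommand{\spo}{\sigma_{\mathrm{poll}}}
\newcommand{\dom}{\operatorname{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\dqed}{\hfill$\diamond$}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

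\title[Sharp Weyl theorems for spectral pollution]
{Sharp Weyl theorems for spectral pollution and their converses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when two selfadjoint operators have the same limiting essential
spectrum along every Galerkin sequence. Unless neither operator can pollute,
this happens if and only if their difference is form-compact, in the
semi-bounded case, or compact, in the strongly indefinite case. The proof rests
on an exact formula for the largest displacement of a point of the limiting
essential spectrum. For a fixed Galerkin sequence we obtain a dichotomy. If an
inf-sup condition holds, no relatively compact perturbation changes the
limiting essential spectrum. If it fails, a generic one turns this set into the
whole real line.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

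Consider a selfadjoint operator $A$ on a Hilbert space $\cH$ and a sequence
$\cL=(\cL_n)$ of finite dimensional trial spaces which exhausts its domain. The
eigenvalues of the compressions $A_n$ accumulate at every point of $\sigma(A)$,
but they may accumulate at other points too. This \emph{spectral pollution} can
occur anywhere in a gap of the essential spectrum \cite{Des,LevSha,LewSer}. For
Dirac and periodic Schr\"odinger operators one often knows good trial spaces
for an unperturbed problem, and would like to keep them after adding a
potential or a defect.

Boulton, Boussa\"{\i}d and Lewin \cite{BBL} introduced for this purpose the
\emph{limiting essential spectrum} $\se(A,\cL)$, a set which contains both
$\se(A)$ and the spurious points. They asked which perturbations $B$ of $A$
leave the pollution unchanged. Their main result \cite[Theorem~11]{BBL} states
that
\begin{equation}\label{eq:inv}
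\se(A,\cL)=\se(B,\cL)
\end{equation}
for all $\cL$, provided that $A$ and $B$ are bounded below, have the same form
domain, and
\begin{equation}\label{eq:BBL}
(A-a)^{1/2}(B-a)^{-1/2}-1\ \text{ is compact}
\end{equation}
for some $a$ below both spectra. They also observed, using an example from
\cite{LewSer}, that the analogous statement fails for the Dirac operator.

Several related sufficient conditions have been found since. Strauss \cite{Str}
treats non-symmetric $|A|^{1/2}$-compact perturbations of a semi-bounded $A$.
B\"ogli \cite[Theorem~2.12]{Bog} extends the limiting essential spectrum to
general operator sequences, and proves its invariance when the differences of
the approximating resolvents are discretely compact. B\"ogli, Marletta and
Tretter \cite[Theorem~4.7]{BMT} show that form-compact perturbations preserve
the essential numerical range of an operator with uniformly positive real part.
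In the selfadjoint case this range is the union of the sets $\se(A,\cL)$ over
all $\cL$. Inf-sup conditions, and their persistence under compact
perturbations, are standard tools for indefinite Galerkin problems; see
\cite{Hal} and the references there. We know of no earlier converse to the
theorem of \cite{BBL}.

In this paper we give necessary and sufficient conditions for \eqref{eq:inv},
without assuming semi-boundedness or equality of domains.
Section~\ref{sec:pairs} fixes the setting. In Section~\ref{sec:stable} the
sequence $\cL$ is given. We replace \eqref{eq:BBL} by the strictly weaker
requirement that $B-A$ be form-compact, and semi-boundedness by an inf-sup
condition on $\cL$ which is automatic for semi-bounded operators
(Theorem~\ref{thm:weyl}). When this condition fails, a generic relatively
compact perturbation $C$ gives $\se(A+C,\cL)=\R$
(Theorem~\ref{thm:dichotomy}).

In Sections~\ref{sec:displacement} and~\ref{sec:converse} the pair $(A,B)$ is
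given and $\cL$ varies. Theorem~\ref{thm:displacement} computes exactly how far
a point of $\se(A,\cL)$ can be from $\se(B,\cL)$. From it we deduce our main
result, Theorem~\ref{thm:main}. If $A$ can pollute at all, then \eqref{eq:inv}
holds for every $\cL$ if and only if
\begin{itemize}
\item $A$ is semi-bounded, the form domains agree and $B-A$ is form-compact; or
\item $A$ is unbounded in both directions and $B-A$ is compact.
\end{itemize}
It is enough to test \eqref{eq:inv} at two points. Corollary~\ref{cor:poll}
answers the corresponding question for the set of spurious points itself.

\section{Limiting spectra of a pair of operators}\label{sec:pairs}

The space $\cH$ is complex, separable and infinite dimensional, and $A$, $B$
are selfadjoint. Forms are antilinear in the first variable. We write
$Q(A)=\dom(|A|^{1/2})$, with norm $\|x\|_A=\|(1+|A|)^{1/2}x\|$. The form of $A$
on $Q(A)$ is $q_A$, and $q_A[x]=q_A(x,x)$. For a finite dimensional
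$F\subset Q(A)$, let $A_F$ be the Hermitian operator on $F$ which represents
$q_A$. We put $A_n=A_{\cL_n}$ and denote by $\pi_n$ the orthogonal projection
onto $\cL_n$. An operator is \emph{strongly indefinite} if it is unbounded both
above and below.

\begin{definition}[Admissible sequences]
Let $X(A)$ be $Q(A)$ if $A$ is semi-bounded, and $\dom(A)$ with the graph norm
otherwise. A sequence $\cL$ of finite dimensional subspaces of $X(A)$ is
\emph{admissible} for $A$ if $\dist_{X(A)}(x,\cL_n)\to0$ for all $x\in X(A)$.
It is \emph{$A$-regular} if the same holds with $\dom(A)$ in place of $X(A)$.
\end{definition}

Regular sequences are admissible, and admissibility covers both settings
considered in \cite{BBL}.

\begin{definition}[Limiting spectra \cite{BBL}]
The set $\sigma(A,\cL)$ consists of the limits of sequences
$\lambda_k\in\sigma(A_{n_k})$ with $n_k\to\infty$, and
$\spo(A,\cL)=\sigma(A,\cL)\setminus\sigma(A)$. A real number $\lambda$ belongs
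to $\se(A,\cL)$ if there are $n_k\to\infty$ and unit vectors $x_k\in\cL_{n_k}$
with $x_k\wto0$ and $(A_{n_k}-\lambda)x_k\to0$. Such an $(x_k)$ is a
\emph{singular $\cL$-Weyl sequence}.
\end{definition}

We use the following facts from \cite[Propositions~2 and~3, Remark~2]{BBL}. For
admissible $\cL$, the set $\se(A,\cL)$ is closed, it does not change when a
compact selfadjoint operator is added to $A$, and
\begin{equation}\label{eq:facts}
\se(A)\subset\se(A,\cL),\qquad \sigma(A,\cL)=\sigma(A)\cup\se(A,\cL).
\end{equation}
Moreover, every $y\in\dom(A)$ is a limit of vectors $y_n\in\cL_n$ with
$A_ny_n\to Ay$. (In the semi-bounded case, project $y$ onto $\cL_n$ in the
scalar product $\pm(q_A-a)$.) Hence $A_n\pi_n\to A$ in the strong resolvent
sense, and by \cite[Theorem~VIII.20]{RS}
\begin{equation}\label{eq:strong}
f(A_n)\pi_n\to f(A)\quad\text{strongly, for bounded continuous }f.
\end{equation}

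Adjoin $+\infty$ to $\se(A)$ if $A$ is unbounded above, and $-\infty$ if it is
unbounded below. Let $\ell^-(A)$ and $\ell^+(A)$ be the least and greatest
elements of the resulting set, and put
\[
I(A)=[\ell^-(A),\ell^+(A)]\cap\R .
\]
Every point of $I(A)\setminus\se(A)$ lies in the open interval
$(\ell^-(A),\ell^+(A))$.

Comparing $A$ and $B$ only makes sense if some sequence is admissible for both.
In that case $X(A)\cap X(B)$ is dense in $X(A)$ and in $X(B)$.

\begin{definition}[Compatible pairs]
The pair $(A,B)$ is \emph{compatible} if some subspace
$\cD\subset X(A)\cap X(B)$ is dense in both spaces. We fix any such $\cD$, and
denote by $\fL$ the set of sequences of subspaces of $\cD$ which are admissible
for both operators.
\end{definition}

For the rest of this section $(A,B)$ is compatible. Choose a sequence
$(d_j)\subset\cD$ which is dense in $X(A)$ and in $X(B)$. Then $\cL\in\fL$
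whenever $d_1,\dots,d_n\in\cL_n\subset\cD$ for all $n$. For a finite
dimensional $F\subset\cD$, the space
\[
N(F)=\{x\in\cD:\ \langle f,x\rangle=q_A(f,x)=q_B(f,x)=0\ \text{ for all }f\in F\}
\]
has finite codimension in $\cD$. If $U\subset N(F)$, then
$A_{F\oplus U}=A_F\oplus A_U$ and $B_{F\oplus U}=B_F\oplus B_U$. The next three
lemmas apply equally to $A$ and to $B$.

\begin{lemma}[Subspaces of finite codimension]\label{lem:codim}
If $N$ has finite codimension in $\cD$, then $\{q_A[x]:x\in N,\ \|x\|=1\}$ is an
interval with infimum at most $\ell^-(A)$ and supremum at least $\ell^+(A)$.
\end{lemma}

\begin{proof}
The set is an interval by connectedness. If $\mu<\ell^+(A)$, then
$\one_{(\mu,\infty)}(A)$ has infinite rank. So $X(A)$ has subspaces of every
finite dimension on which $q_A-\mu$ is positive definite, and by density so has
$\cD$. A large enough one meets $N$ non-trivially. The infimum is treated
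likewise.
\end{proof}

\begin{lemma}[Extensions which respect a gap]\label{lem:good}
Let $J$ be a compact interval disjoint from $\sigma(B)$, and let $P^+$, $P^-$
be the spectral projections of $B$ above and below $J$. Let $N\subset\cD$ be a
subspace, with closure $\overline N$ in $X(B)$. Let $F\subset N$ be finite
dimensional with $P^+F\subset\overline N$. Then there is $G$, with
$F\subset G\subset N$, such that $B_G$ has $\dim P^+F$ eigenvalues above $J$,
$\dim P^-F$ below $J$, and none in $J$.
\end{lemma}

\begin{proof}
The space $P^+F\oplus P^-F\subset\overline N$ contains $F$ and has the stated
distribution of eigenvalues. Complete a basis of $F$ to a basis of this space,
and replace the added vectors by sufficiently close vectors of $N$.
\end{proof}

The following is a version for forms of the decoupling argument in
\cite[Section~1]{LewSer}.

\begin{lemma}[Adding a remote vector]\label{lem:remote}
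Let $F\subset X(A)$ be finite dimensional. Let $x_k\in X(A)$ be unit vectors
with $x_k\wto0$ and $q_A[x_k]\to s\in[-\infty,\infty]$. Then $x_k\notin F$ for
large $k$, and the eigenvalues of $A_{F+\C x_k}$, counted with multiplicity,
converge to those of $A_F$ together with $s$.
\end{lemma}

\begin{proof}
The first claim is clear. Put $v_k=(1+|q_A[x_k]|)^{-1/2}x_k$. Then
$q_A(f,v_k)\to0$ for $f\in F$. Indeed, either $f\in\dom(A)$, or $A$ is
semi-bounded, in which case $(v_k)$ is bounded, and thus weakly null, in
$Q(A)$. Let $\mu\in\R\setminus(\sigma(A_F)\cup\{s\})$. In a basis formed by an
orthonormal basis of $F$ and $v_k$, the matrix of $q_A-\mu$ converges to
$(A_F-\mu)\oplus\kappa$, where $\kappa\ne0$ has the sign of $s-\mu$. This
determines the number of eigenvalues below $\mu$ for large $k$.
\end{proof}

For a single operator the next statement is known \cite{LevSha,LewSer}. We need
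it for sequences which serve both operators.

\begin{proposition}[Extreme cases]\label{prop:extreme}
We have
\[
\bigcup_{\cL\in\fL}\se(A,\cL)=I(A),\qquad
\bigcap_{\cL\in\fL}\se(B,\cL)=\se(B).
\]
\end{proposition}

\begin{proof}
If $\mu<\ell^-(A)$, then $A+K\ge\mu$ for some $K$ of finite rank. Together with
the analogous upper bound, this gives $\se(A,\cL)\subset I(A)$. Let
$\ell^-(A)<\lambda<\ell^+(A)$. Put $\cL_0=\{0\}$, $F_n=\cL_{n-1}+\C d_n$ and
$\cL_n=F_n\oplus\C x_n$, where $x_n\in N(F_n)$ is a unit vector with
$q_A[x_n]=\lambda$ (Lemma~\ref{lem:codim}). Then $x_n\wto0$ and
$A_nx_n=\lambda x_n$. The other points of $I(A)$ lie in $\se(A)$, and are
covered by \eqref{eq:facts}.

If $\lambda\notin\se(B)$, a finite rank perturbation of $B$ removes the
spectrum from a compact neighbourhood $J$ of $\lambda$. Lemma~\ref{lem:good}
with $N=\cD$ then gives $\cL\in\fL$ with $\sigma(B_n)\cap J=\varnothing$ for
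all $n$. So $\lambda\notin\se(B,\cL)$.
\end{proof}

\section{Stable sequences and relatively compact perturbations}
\label{sec:stable}

For $y\in\cL_n\subset Q(A)$ put
\[
\|y\|_{-,n}=\sup\{|\langle v,y\rangle|:\ v\in\cL_n,\ \|v\|_A\le1\}\le\|y\|.
\]

\begin{definition}[Stable sequences]
The sequence $\cL$ is \emph{$A$-stable} if there is $M$ such that
$\|x\|_A\le M\|(A_n-i)x\|_{-,n}$ for all $n$ and all $x\in\cL_n$.
\end{definition}

This is the uniform inf-sup condition for the form $q_A-i$.

\begin{definition}[Form-compact perturbations]
We call $B$ a \emph{form-compact perturbation} of $A$ if $Q(B)=Q(A)$ and
$q_B-q_A$ is represented by a compact operator on this Hilbert space.
\end{definition}

The norms $\|\cdot\|_A$ and $\|\cdot\|_B$ are then equivalent by the closed
graph theorem, so this relation is symmetric.

\begin{theorem}[Weyl theorem for stable sequences]\label{thm:weyl}
Let $B$ be a form-compact perturbation of $A$, and let $\cL$ be $A$-stable.
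Then $\cL$ is $B$-stable and $\se(A,\cL)=\se(B,\cL)$. If $A$ is semi-bounded,
every sequence of finite dimensional subspaces of $Q(A)$ is $A$-stable.
\end{theorem}

Suppose that $A$ and $B$ are bounded below with the same form domain, and set
\begin{equation}\label{eq:T}
T=(B-a)^{1/2}(A-a)^{-1/2}
\end{equation}
for $a$ below both spectra. Condition \eqref{eq:BBL} says that $T-1$ is
compact, whereas form-compactness says that $T^*T-1$ is compact. The second
condition is strictly weaker. Our example uses the unboundedness of triangular
truncation, in the spirit of McIntosh's counterexamples \cite{McI1,McI2}.

\begin{example}[A form-compact perturbation violating \eqref{eq:BBL}]
For $m\ge2$, let $\Gamma_m$ be the $m\times m$ matrix with entries $i/(j-k)$
for $j>k$ and zero otherwise. Hilbert's inequality gives
$\|\Gamma_m+\Gamma_m^*\|\le\pi$, and testing on a constant vector gives
$\|\Gamma_m\|\ge\log m-1$. Put $Y_m=\Gamma_m/\|\Gamma_m\|$ and $L_m=e^{Y_m}$.
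Then $L_m$ is lower triangular with unit diagonal. Since $\|Y_m+Y_m^*\|\to0$,
differentiating $\|e^{tY_m}x\|^2$ shows that $\|L_m^*L_m-1\|\to0$. On the other
hand, the exponential series gives $\|L_m-1\|\ge3-e$.

Let $S_m=\diag(R,R^2,\dots,R^m)$ and $\tilde S_m=L_mS_m+S_mL_m^*-S_m$. By
triangularity, $\tilde S_mS_m^{-1}\to L_m$ and
$S_m^{-1/2}\tilde S_mS_m^{-1/2}\to1$ as $R\to\infty$. Fix $R=R_m\ge m$ so that
$\|\tilde S_mS_m^{-1}-L_m\|\le1/m$ and $\tilde S_m\ge S_m/2$. Define
\[
A=1\oplus\bigoplus_m S_m^2,\qquad B=1\oplus\bigoplus_m\tilde S_m^2,
\]
with an infinite dimensional first summand. For every $a<1$, the blocks of $T$
are invertible and equal to $L_m+o(1)$. Hence $T$ and $T^{-1}$ are bounded, so
that $Q(A)=Q(B)$. The operator $T^*T-1$ is compact, but $T-1$ is not. Note that
$A$ can pollute anywhere in $(1,\infty)\setminus\sigma(A)$.\dqed
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
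Taking imaginary parts gives $\|x\|^2\le\|x\|_A\|(A_n-i)x\|_{-,n}$. As each
$A_n-i$ is invertible, $\cL$ fails to be $A$-stable exactly when there are
$n_k\to\infty$ and $x_k\in\cL_{n_k}$ with
\begin{equation}\label{eq:unstable}
\|x_k\|_A=1,\qquad\|x_k\|\to0,\qquad\|A_{n_k}x_k\|_{-,n_k}\to0.
\end{equation}
These relations imply $q_A[x_k]\to0$, and so they are contradictory if $A$ is
semi-bounded.

If $x_k\in\cL_{n_k}$ is bounded in $Q(A)$ and weakly null in $\cH$, then it is
weakly null in $Q(A)$. Form-compactness then gives
\begin{equation}\label{eq:small}
\|(B_{n_k}-A_{n_k})x_k\|_{-,n_k}\to0.
\end{equation}
Therefore \eqref{eq:unstable} can be satisfied for $A$ if and only if it can be
satisfied for $B$. This proves that $\cL$ is $B$-stable.

Now let $(x_k)$ be a singular $\cL$-Weyl sequence for $A$ at $\lambda$. By
$A$-stability it is bounded in $Q(A)$, so \eqref{eq:small} holds. By
$B$-stability,
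\[
r_k=(B_{n_k}-i)^{-1}(B_{n_k}-A_{n_k})x_k\to0.
\]
Since
\[
(B_{n_k}-\lambda)(x_k-r_k)=(A_{n_k}-\lambda)x_k+(\lambda-i)r_k\to0,
\]
normalising $x_k-r_k$ shows that $\lambda\in\se(B,\cL)$. The opposite inclusion
follows by symmetry.
\end{proof}

\begin{remark}
For any $A$, a sequence is stable if its spaces are invariant under
$P=\one_{(c,\infty)}(A)$ for some fixed $c\in\R$. Indeed, pairing with
$(2P-1)x_k$ in \eqref{eq:unstable} would give $|A-c|^{1/2}x_k\to0$. Such
splittings were studied in \cite{LewSer}.\dqed
\end{remark}

Let $\cC(A)$ be the real Banach space of symmetric operators $C$ on $\dom(A)$
for which $C(A-i)^{-1}$ is compact, with norm $\|C(A-i)^{-1}\|$. For
$C\in\cC(A)$ the operator $A+C$ is selfadjoint on $\dom(A)$, with an equivalent
graph norm. Thus $A$ and $A+C$ have the same regular sequences.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Let $A$ be any selfadjoint operator and let $\cL$ be $A$-regular.
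\begin{itemize}
\item[(i)] If $\cL$ is $A$-stable, then $\se(A+C,\cL)=\se(A,\cL)$ for all
$C\in\cC(A)$.
\item[(ii)] If it is not, then $\se(A+C,\cL)=\R$ for all $C$ in a dense
$G_\delta$ subset of $\cC(A)$.
\end{itemize}
\end{theorem}

So, unless $\se(A,\cL)$ is already the whole line, stability is necessary and
sufficient for Weyl's theorem to hold along $\cL$. We first record an
interpolation lemma.

\begin{lemma}\label{lem:interp}
Let $\Lambda$ be positive, selfadjoint and boundedly invertible. Let $L$ be
compact and $0\le\alpha\le1$. If the form
$c(x,y)=\langle\Lambda^\alpha x,L\Lambda^{1-\alpha}y\rangle$ is Hermitian on
$\dom(\Lambda)$, then it extends to a compact form on $\dom(\Lambda^{1/2})$.
\end{lemma}

\begin{proof}
Taking adjoints, we may assume that $\theta=\alpha-1/2\ge0$. Let
$E_m=\one_{(0,m]}(\Lambda)$, and let $E$ be $E_m$ or $E_p-E_m$ with $p>m$. On
$E\cH$, the form $c(\Lambda^{-1/2}\cdot,\Lambda^{-1/2}\cdot)$ is represented by
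$\Lambda^\theta ELE\Lambda^{-\theta}$. This operator is selfadjoint and similar
to $ELE$, so its norm is at most $\|ELE\|$. The first choice of $E$ shows that
the form is represented on $\cH$ by a bounded selfadjoint operator $Z$. The
second gives $\|(1-E_m)Z(1-E_m)\|\le\|(1-E_m)L\|\to0$. Since
$E_mZ=(\Lambda^\theta E_m)L\Lambda^{-\theta}$ is compact, so is $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Let $C\in\cC(A)$ and $B=A+C$. The Heinz inequality gives $Q(B)=Q(A)$.
Lemma~\ref{lem:interp}, with $\Lambda=1+|A|$ and $\alpha=0$, shows that $B$ is
a form-compact perturbation of $A$. So (i) follows from
Theorem~\ref{thm:weyl}.

Suppose that $\cL$ is not $A$-stable. For an open interval $J$ and $m\ge1$, the
set
\[
\mathcal U_{J,m}=\{C\in\cC(A):\ \sigma((A+C)_n)\cap J\neq\varnothing
\text{ for some }n\ge m\}
\]
is open. We claim that it is dense. Fix $C\in\cC(A)$ and $\lambda\in J$, and put
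$B=A+C$. Let now $\Lambda=\lceil1+|A|\rceil$. This operator has an orthonormal
basis $(e_j)$ of eigenvectors, and $1+|A|\le\Lambda\le2(1+|A|)$. On $\cL_n$ the
norms $\|\Lambda_n^{1/2}\cdot\|$ and $\|\Lambda_n^{-1/2}\cdot\|$ are equivalent
to $\|\cdot\|_A$ and $\|\cdot\|_{-,n}$ respectively, uniformly in $n$.

Take $(x_k)$ as in \eqref{eq:unstable}. By \eqref{eq:small},
$\|(B_{n_k}-\lambda)x_k\|_{-,n_k}\to0$. Hence the Hermitian matrices
$\Lambda_{n_k}^{-1/2}(B_{n_k}-\lambda)\Lambda_{n_k}^{-1/2}$ have eigenvalues
$\tau_k\to0$. This means that $\lambda$ is an eigenvalue of
$B_{n_k}-\tau_k\Lambda_{n_k}$. Let $\Pi_p$ be the orthogonal projection onto
the span of $e_1,\dots,e_p$. The finite rank operators $\Lambda\Pi_p$ form a
bounded set in $\cC(A)$, and $(\Lambda\Pi_p)_n\to\Lambda_n$ as $p\to\infty$ for
each fixed $n$. So for $n_k\ge m$ and $p_k$ large enough,
$C-\tau_k\Lambda\Pi_{p_k}\in\mathcal U_{J,m}$. These operators converge to $C$,
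which proves the claim.

By Baire's theorem, the intersection of the sets $\mathcal U_{J,m}$, over all
$m$ and all $J$ with rational endpoints, is a dense $G_\delta$. For $C$ in this
intersection, $\sigma(A+C,\cL)=\R$. By \eqref{eq:facts}, the complement of the
closed set $\se(A+C,\cL)$ lies in the discrete spectrum of $A+C$. Being open
and countable, it is empty.
\end{proof}

\section{Displacement of the limiting essential spectrum}
\label{sec:displacement}

Let $(A,B)$ be compatible. For $\lambda\in I(A)$ we wish to compute
\[
\delta(\lambda)=\sup\big\{\dist(\lambda,\se(B,\cL)):\
\cL\in\fL,\ \lambda\in\se(A,\cL)\big\},
\]
where the distance to the empty set is $+\infty$. Let
$W\subset[-\infty,\infty]^2$ be the extended joint essential numerical range of
the pair. That is, $W$ is the set of limits of $(q_A[x_k],q_B[x_k])$ along
weakly null sequences of unit vectors of $\cD$. With the convention
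$0\cdot\infty=0$, put
\begin{gather*}
\rho_\pm(\lambda)=\sup\{|t-\lambda|:\ (s,t)\in W,\
\pm(s-\lambda)(t-\lambda)\le0\},\\
\rho(\lambda)=\min\{\rho_+(\lambda),\rho_-(\lambda)\}.
\end{gather*}
By Proposition~\ref{prop:extreme}, all these suprema are over non-empty sets.

\begin{theorem}[Exact displacement]\label{thm:displacement}
For every compatible pair and every $\lambda\in I(A)$,
\[
\delta(\lambda)=\min\{\dist(\lambda,\se(B)),\ \rho(\lambda)\}.
\]
\end{theorem}

In the strongly indefinite case, $\rho$ is an essential norm. For a Hermitian
form $c$ on $\cD$, let $\|c\|_{\mathrm{ess}}$ be the essential norm of the
associated operator if $c$ is bounded on $\cH$, and $+\infty$ otherwise.

\begin{proposition}[Strongly indefinite operators]\label{prop:indefinite}
If $A$ is strongly indefinite, then
\[
\rho(\lambda)=\min_{\gamma\in\R}
\|q_B-\lambda-\gamma(q_A-\lambda)\|_{\mathrm{ess}}\qquad(\lambda\in\R).
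\]
\end{proposition}

The minimum exists because $q_A$ is unbounded, so that at most one $\gamma$
gives a finite value.

\begin{example}[Dirac operators]
Let $A=D^0$ be the free Dirac operator of unit mass and $B=D^0+V$, where $V$ is
a real scalar potential. Assume that $B$ is essentially selfadjoint on
$\cD=C_c^\infty(\R^3,\C^4)$ and that $\se(B)=\se(A)=\R\setminus(-1,1)$. Testing
on $e^{ik\cdot x}\varphi$ with $|k|\to\infty$ shows that only $\gamma=1$ can
give a finite value. Hence
\[
\delta(\lambda)=\min\{1-|\lambda|,\ \|V\|_{L^\infty}\}\qquad(|\lambda|<1),
\]
and the same holds with $A$ and $B$ interchanged. In terms of the Hausdorff
distance,
\[
\sup_{\cL\in\fL}d_H\big(\se(D^0,\cL),\se(D^0+V,\cL)\big)
=\min\{1,\|V\|_{L^\infty}\}.
\]
For an arbitrarily weak non-zero Coulomb potential the value is $1$. Compare
the results of \cite{LewSer} on particular classes of bases.\dqed
\end{example}

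\begin{example}[Semi-bounded operators]
Let $A$, $B$ be bounded below with $Q(A)=Q(B)$, and suppose that the essential
norm $\eps$ of $T^*T-1$ is less than $1$, with $T$ as in \eqref{eq:T}. Then
$(1-\eps)(s-a)\le t-a\le(1+\eps)(s-a)$ on $W$, and therefore
\[
\delta(\lambda)\le\rho_+(\lambda)\le\eps(\lambda-a).
\]
If $B-a=(1+\eps)(A-a)$, then $\rho(\lambda)=\eps(\lambda-a)$, so the constant
is optimal.\dqed
\end{example}

The proof below adapts two devices from \cite[Section~2]{LewSer}: splitting a
Weyl sequence, and rotating a two dimensional trial space. The addition of a
small vector of high energy is as in \cite[Section~2]{BMT}.

\begin{proof}[Proof of Theorem~\ref{thm:displacement}]
Shifting both operators, we take $\lambda=0$. Two kinds of modification affect
neither side of the formula. We may add selfadjoint operators of finite rank to
$A$ and $B$. We may also change the sign of either operator, which interchanges
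$\rho_+(0)$ and $\rho_-(0)$.

In both steps we fix $0<r<\dist(0,\se(B))$ and put $J=[-r,r]$. After a finite
rank perturbation, $\sigma(B)\cap J=\varnothing$, and each of the projections
$P^\pm$ of Lemma~\ref{lem:good} is either zero or of infinite rank. Call a
finite dimensional $G\subset\cD$ \emph{good} if
$\sigma(B_G)\cap J=\varnothing$.

\smallskip\noindent\emph{Step 1: the upper bound.}
Let $\cL\in\fL$ with $0\in\se(A,\cL)$. By \eqref{eq:facts},
$\dist(0,\se(B,\cL))\le\dist(0,\se(B))$. It remains to show that
$r<\dist(0,\se(B,\cL))$ implies $\rho_\pm(0)\ge r$.

For such $r$, \eqref{eq:facts} shows that $\cL_n$ is good for large $n$. Let
$(x_k)$ be a singular $\cL$-Weyl sequence for $A$ at $0$. Write
$x_k=x_k^++x_k^-$ according to the positive and negative spectral subspaces of
$B_{n_k}$. Because of the gap $J$, we have $x_k^\pm=f_\pm(B_{n_k})x_k$ for two
fixed bounded continuous functions. So $x_k^\pm\wto0$ by \eqref{eq:strong}.
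Moreover
\[
q_A[x_k^+]-q_A[x_k^-]=\re\langle x_k^+-x_k^-,A_{n_k}x_k\rangle\to0.
\]
Passing to a subsequence, and changing the signs of $A$ and $B$ if necessary,
we may assume that $\|x_k^+\|^2\ge1/2$ and that both $q_A[x_k^\pm]$ tend to
$\kappa\in[0,\infty]$. Normalising $x_k^+$ gives a point $(s,t)\in W$ with
$s\ge0$ and $t\ge r$. Thus $\rho_-(0)\ge r$. If $\kappa=0$, then $s=0$, and
$\rho_+(0)\ge r$ as well.

Let $\kappa>0$. We need a point $(s',t')\in W$ with $s'\ge0$ and $t'\le-r$. If
$\|x_k^-\|\not\to0$, we obtain one by normalising $x_k^-$ along a subsequence.
Otherwise, the unit vectors $v_k=x_k^-/\|x_k^-\|$, defined for large $k$,
satisfy $q_A[v_k]\to+\infty$ and $q_B[v_k]<0$. In particular $P^-\ne0$. So
$P^-$ has infinite rank and $\ell^-(B)<-r$. By Lemma~\ref{lem:codim} there is
an orthonormal sequence $(y_j)\subset\cD$ with $q_B[y_j]<-r$. Choose $k_j$ with
$q_A[v_{k_j}]\ge j^2|q_A[y_j]|$. Since two closed half-circles always meet,
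there is $\omega_j\in\C$ of modulus one with
\[
\re\big(\omega_jq_A(y_j,v_{k_j})\big)\ge0\ge
\re\big(\omega_jq_B(y_j,v_{k_j})\big).
\]
Then $z_j=y_j+j^{-1}\omega_jv_{k_j}$ satisfies $\|z_j\|\to1$, $z_j\wto0$,
$q_A[z_j]\ge0$ and $q_B[z_j]\le-r$. This yields $(s',t')$.

\smallskip\noindent\emph{Step 2: the lower bound.}
Suppose that $r<\rho(0)$. It suffices to find $\cL\in\fL$, made of good spaces,
with $0\in\se(A,\cL)$. By Lemma~\ref{lem:good}, every finite dimensional
subspace of $\cD$ lies in a good one. This settles the case $0\in\se(A)$.
Otherwise $\ell^-(A)<0<\ell^+(A)$, and after a finite rank perturbation
$0\notin\sigma(A)$. We shall prove the following claim.
\begin{quote}
For every good $F$ and every $\eps>0$, there is a good $G\supset F$ such that
$A_G$ has an eigenvalue in $[-\eps,\eps]$.
\end{quote}
Apply the claim with $\eps=1/n$ to a good space containing
$\cL_{n-1}+\C d_n$, and call the result $\cL_n$. Then
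$0\in\sigma(A,\cL)\setminus\sigma(A)\subset\se(A,\cL)$, as required.

To prove the claim, we may assume that $A_F$ is invertible. Write
$F=F^+\oplus F^-$ according to the sign of $B_F$. We use the following
consequence of the minimax principle. If $q_B-r$ is positive definite on $G^+$
and $q_B+r$ is negative definite on $G^-$, then the sum $G^++G^-$ is direct and
good.

Since $\rho_\pm(0)>r$, there are $(s_1,t_1),(s_2,t_2)\in W$ with $|t_j|>r$ and
$s_1t_1\le0\le s_2t_2$. Fix sequences realising these two points. If some $s_j$
vanishes, add to $F$ a late term of the corresponding sequence, and apply
Lemma~\ref{lem:remote} to $A$ and to $B$. If not, we may change the signs of
both operators so that $t_1>r$ and $s_1<0$. Two cases remain. In each of them,
$x$ is a late term of the first sequence, and $y$ is a late term of the second
one, chosen after $x$.

\emph{Case 1: $t_2>r$ and $s_2>0$.} By Lemma~\ref{lem:remote}, we can arrange
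that $q_B-r$ is positive definite on the direct sum $F^++\C x+\C y$, and that
$\det A_{F+\C x}$ and $\det A_{F+\C y}$ have opposite signs. The spaces
\[
G_\theta=F+\C(x\cos\theta+y\sin\theta),\qquad0\le\theta\le\pi/2,
\]
are good and have constant dimension. By continuity, $\det A_{G_\theta}=0$ for
some $\theta$.

\emph{Case 2: $t_2<-r$ and $s_2<0$.} Let $N=N(F)$. Its closure $\overline N$
has finite codimension in $X(B)$. Hence $\{u\in N:P^+u\in\overline N\}$ has
finite codimension in $\cD$, and by Lemma~\ref{lem:codim} it contains a unit
vector $u$ with $q_A[u]=0$. Lemma~\ref{lem:good} gives a good $U\subset N$
which contains $u$ and has dimension one or two. In the first case take
$G=F\oplus U$. In the second, $B_U$ has an eigenvector $u^+$ with eigenvalue
above $J$ and an eigenvector $u^-$ with eigenvalue below $J$. Moreover
$\det A_U\le0$, because $q_A[u]=0$.

By Lemma~\ref{lem:remote}, we can now choose $x$ and $y$ so that
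\begin{itemize}
\item $q_B-r$ is positive definite on the direct sum $F^++\C u^++\C x$;
\item $q_B+r$ is negative definite on the direct sum $F^-+\C u^-+\C y$;
\item $A_{F+\C x+\C y}$ is invertible and has two more negative eigenvalues
than $A_F$.
\end{itemize}
The spaces
\[
G_\theta=F+\C(u^+\cos\theta+x\sin\theta)+\C(u^-\cos\theta+y\sin\theta)
\]
are good and have constant dimension. The quotient
$\det A_{G_\theta}/\det A_F$ equals $\det A_U\le0$ at $\theta=0$, and is
positive at $\theta=\pi/2$. So it vanishes for some $\theta$.
\end{proof}

The next observation turns a bound on $\rho$ into a statement about convex
sets.

\begin{lemma}\label{lem:section}
If $r>\rho(\lambda)$, there is a finite dimensional $E\subset\cH$ such that
$|q_B[x]-\lambda|\le r$ for all unit vectors $x\in\cD\cap E^\perp$ with
$q_A[x]=\lambda$.
\end{lemma}

\begin{proof}
Otherwise there is an orthonormal sequence in $\cD$ with $q_A[x_k]=\lambda$ and
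$|q_B[x_k]-\lambda|>r$. It yields a point $(\lambda,t)\in W$ with
$|t-\lambda|\ge r$, so that $\rho_\pm(\lambda)\ge r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:indefinite}]
Take $\lambda=0$. If $\gamma\ge0$, then every $(s,t)\in W$ with $st\le0$
satisfies $|t|\le\|q_B-\gamma q_A\|_{\mathrm{ess}}$. If $\gamma\le0$, the same
holds when $st\ge0$. So $\rho(0)$ does not exceed the minimum.

Conversely, let $r>\rho(0)$. Take $E$ from Lemma~\ref{lem:section} and put
$N=\cD\cap E^\perp$. By the Toeplitz--Hausdorff theorem, the set
\[
\Omega=\{(q_A[x],q_B[x]):\ x\in N,\ \|x\|=1\}
\]
is convex. By Lemma~\ref{lem:codim}, it projects onto the whole first axis. Let
$\phi^+(s)$ and $\phi^-(s)$ be the supremum and infimum of its section over
$s$. Then $|\phi^\pm(0)|\le r$, and taking midpoints of points over $s$ and
$-s$ shows that $\phi^\pm$ are finite everywhere. Now $\phi^+$ is concave and
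$\phi^-$ is convex. Their difference is a non-negative concave function on
$\R$, hence a constant. Thus $\phi^\pm$ are affine, with a common slope
$\gamma$, and $c=q_B-\gamma q_A$ satisfies $|c[x]|\le r\|x\|^2$ on $N$.

If $\gamma\ne0$, it follows that $B$ is strongly indefinite. If $\gamma=0$,
then $B$ is bounded, by Lemma~\ref{lem:codim}. In both cases
$\cD\subset\dom(B)$, so $c$ is the form of a symmetric operator $C$ on $\cD$.
As $\cD$ is dense, there is a bounded finite rank projection $P$ with range in
$\cD$ and kernel $E^\perp$. The identity
\[
c[x]=c[x-Px]+2\re\langle x,CPx\rangle-\langle Px,CPx\rangle
\]
shows that $c$ is bounded on $\cH$. Finally $N=(1-P)\cD$ is dense in $E^\perp$,
and therefore $\|c\|_{\mathrm{ess}}\le r$.
\end{proof}

\section{Necessary and sufficient conditions for invariance}
\label{sec:converse}

Write $A\sim B$ if one of the following holds:
\begin{itemize}
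\item[(a)] $A$ and $B$ are semi-bounded, and $B$ is a form-compact perturbation
of $A$;
\item[(b)] $A$ and $B$ are strongly indefinite, and $B=A+K$ with $K$ compact.
\end{itemize}
We can now state the main result.

\begin{theorem}[Weyl theorem and its converse]\label{thm:main}
Let $(A,B)$ be a compatible pair of selfadjoint operators.
\begin{itemize}
\item[(i)] The equality $\se(A,\cL)=\se(B,\cL)$ holds for all $\cL\in\fL$ if
and only if
\[
A\sim B\qquad\text{or}\qquad I(A)=\se(A)=\se(B)=I(B).
\]
\item[(ii)] The inclusion $\se(A,\cL)\subset\se(B,\cL)$ holds for all
$\cL\in\fL$ if and only if $A\sim B$ or $I(A)\subset\se(B)$.
\item[(iii)] Suppose that there are two distinct points
$\lambda\in I(A)\setminus\se(B)$ at which
\begin{equation}\label{eq:implies}
\lambda\in\se(A,\cL)\ \Longrightarrow\ \lambda\in\se(B,\cL)
\qquad\text{for all }\cL\in\fL.
\end{equation}
Then $A\sim B$.
\end{itemize}
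\end{theorem}

By Proposition~\ref{prop:extreme}, the second alternative in (i) is the trivial
situation in which both limiting essential spectra are one and the same
interval, whatever $\cL$ may be.

\begin{remark}
One point is not enough in (iii). If $\lambda\in I(A)\setminus\se(A)$ and
$B=2A-\lambda$, then $B_n-\lambda=2(A_n-\lambda)$. So \eqref{eq:implies} holds
at $\lambda$, although $A\not\sim B$.\dqed
\end{remark}

\begin{remark}
The sequences built in Proposition~\ref{prop:extreme} and
Theorem~\ref{thm:displacement} can be taken nested. If $\cD$ is an operator
core for both $A$ and $B$, we can choose $(d_j)$ dense in both graph norms. In
that case the results of Sections~\ref{sec:displacement}
and~\ref{sec:converse} remain true when $\fL$ is restricted to nested sequences
which are regular for both operators.\dqed
\end{remark}

\begin{example}[Elliptic operators with a gap]
Let $A=-\operatorname{div}(g\nabla)+V$ on $L^2(\R^d)$, where $g$ is a bounded,
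real symmetric, uniformly elliptic matrix function and $V$ is real and bounded.
Assume that $\se(A)$ has a gap, as may happen for periodic coefficients.
Perturbing $A$ by a potential preserves all the sets $\se(A,\cL)$ as soon as
its form is compact on $H^1(\R^d)$. For $d\ge3$ this covers every real
potential in $L^{d/2}(\R^d)$.

Now let $B$ be obtained by replacing $g$ with another such matrix function
$\tilde g$. The functions $u_k=k^{-1}e^{ik\xi\cdot x}\varphi$, with
$\varphi\in C_c^\infty$, are weakly null in $H^1$, and
\[
(q_B-q_A)[u_k]\to\int\xi\cdot(\tilde g-g)\xi\,|\varphi|^2 .
\]
Hence $A\sim B$ only if $\tilde g=g$ almost everywhere. Any change of the
leading coefficient, however small or localised, alters the limiting essential
spectrum along some sequence.\dqed
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first note that a point $\lambda\in I(A)\setminus\se(B)$ which satisfies
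\eqref{eq:implies} cannot lie in $\se(A)$. Otherwise it would belong to every
$\se(B,\cL)$, contrary to Proposition~\ref{prop:extreme}. Therefore
\begin{equation}\label{eq:interior}
\ell^-(A)<\lambda<\ell^+(A).
\end{equation}
For such a point $\delta(\lambda)=0$, and Theorem~\ref{thm:displacement} gives
$\rho(\lambda)=0$. We now prove (iii), calling the two points
$\lambda_1<\lambda_2$.

\smallskip\noindent\emph{The strongly indefinite case.}
By Proposition~\ref{prop:indefinite}, there are $\gamma_1,\gamma_2$ such that
the forms $q_B-\lambda_j-\gamma_j(q_A-\lambda_j)$ are compact on $\cH$. Their
difference is bounded, so $\gamma_1=\gamma_2=\gamma$. This difference is then
the constant $(1-\gamma)(\lambda_2-\lambda_1)$, and compactness forces
$\gamma=1$. Thus $q_B-q_A$ is the form of a compact operator $K$. It follows
that $B$ is strongly indefinite. Hence $\cD$ is a core for both operators, and
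$B=A+K$.

\smallskip\noindent\emph{The semi-bounded case.}
Changing the signs of both operators if necessary, suppose that $A$ is bounded
below. Put $c=q_B-q_A$. Using \eqref{eq:interior}, fix $\lambda_0$ with
$\ell^-(A)<\lambda_0<\lambda_1$. Let $\eps>0$. By Lemma~\ref{lem:section},
there is $N$ of finite codimension in $\cD$ such that the convex set
\[
\Omega=\{(q_A[x],c[x]):\ x\in N,\ \|x\|=1\}
\]
has its sections over $\lambda_1$ and $\lambda_2$ contained in $[-\eps,\eps]$.
By Lemma~\ref{lem:codim}, the sections over $\lambda_0$, $\lambda_1$ and
$\lambda_2$ are non-empty.

Let $(s,t)\in\Omega$. If $s\ge\lambda_2$, join $(s,t)$ to a point of $\Omega$
over $\lambda_1$. If $s\le\lambda_1$, join it to a point over $\lambda_2$. In
either case $(s,t)$ lies on a line which has height at most $\eps$, in absolute
value, at both $\lambda_1$ and $\lambda_2$. This bounds $|t|$ by a constant
times $\eps(1+|s|)$, and applies in particular to the section over $\lambda_0$.
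If $\lambda_1<s<\lambda_2$, repeat the argument with $\lambda_0,\lambda_1$ in
place of $\lambda_1,\lambda_2$. Altogether,
\begin{equation}\label{eq:formsmall}
|c[x]|\le M\eps\|x\|_A^2\qquad(x\in N),
\end{equation}
where $M$ depends only on $\lambda_0,\lambda_1,\lambda_2$.

For small $\eps$, \eqref{eq:formsmall} shows that $q_B$ is bounded below on the
unit sphere of $N$. By Lemma~\ref{lem:codim}, $B$ is bounded below. Choose $a$
with $A-a\ge1$ and $B-a\ge1$. Let $\mathcal V$ be the closure of $\cD$ in the
Hilbert space $Q(A)\cap Q(B)$, with scalar product $(q_A-a)+(q_B-a)$. On
$\mathcal V$ the form $c$ is represented by a bounded selfadjoint operator $K$.
By \eqref{eq:formsmall}, $K$ has compressions of arbitrarily small norm to
closed subspaces of finite codimension. So $K$ is compact.

The forms $q_A-a$ and $q_B-a$ are represented on $\mathcal V$ by $(1-K)/2$ and
$(1+K)/2$. These operators are non-negative and injective, hence invertible by
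the Fredholm alternative. The norms of $\mathcal V$, $Q(A)$ and $Q(B)$ are
therefore equivalent on $\mathcal V$. Thus $\mathcal V$ is closed and dense in
each form domain, and $Q(A)=\mathcal V=Q(B)$. This proves (iii).

\smallskip\noindent\emph{Proof of (i) and (ii).}
If $A\sim B$, then \eqref{eq:inv} holds, by Theorem~\ref{thm:weyl} in case (a)
and by invariance under compact perturbations in case (b). If
$I(A)\subset\se(B)$, then
\[
\se(A,\cL)\subset I(A)\subset\se(B)\subset\se(B,\cL).
\]
Conversely, suppose that the inclusion in (ii) always holds and that
$I(A)\setminus\se(B)$ is non-empty. By \eqref{eq:interior} this set contains an
interval, so (iii) gives $A\sim B$. This proves (ii). Applying (ii) in both
directions, together with $\se(A)\subset I(A)$ and $\se(B)\subset I(B)$, gives
(i).
\end{proof}

We return to the question about the spurious points themselves.

\begin{corollary}[Invariance of the polluted set]\label{cor:poll}
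Let $(A,B)$ be compatible. Then $\spo(A,\cL)=\spo(B,\cL)$ for all $\cL\in\fL$
if and only if
\[
I(A)\setminus\sigma(A)=I(B)\setminus\sigma(B)
\]
and either this set is empty or $A\sim B$.
\end{corollary}

\begin{proof}
By \eqref{eq:facts} and Proposition~\ref{prop:extreme},
$\spo(A,\cL)=\se(A,\cL)\cap(I(A)\setminus\sigma(A))$, and the union of these
sets over $\cL\in\fL$ is the open set $I(A)\setminus\sigma(A)$. The same holds
for $B$. Sufficiency follows from Theorem~\ref{thm:main}(i). For necessity, the
two unions must agree. If they are non-empty, apply
Theorem~\ref{thm:main}(iii) to two of their points.
\end{proof}

Finally, \cite[Corollary~12]{BBL} deduces \eqref{eq:inv} from the compactness
of $(A-a)^{-\alpha}(B-A)(B-a)^{-\beta}$. It requires that $\alpha+\beta<1$ and
that $B-A$ be bounded from $\dom((B-a)^\beta)$ to $\cH$. We drop the second
requirement and find the exact range of exponents for the resulting criterion.

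\begin{corollary}[The range of exponents]\label{cor:exponents}
Let $A$, $B$ be bounded below with $Q(A)=Q(B)$, let $a$ lie below both spectra,
and let $\alpha,\beta\in[0,1]$. Suppose that there is a compact operator $L$
with
\[
(q_B-q_A)(x,y)=\langle(A-a)^\alpha x,L(B-a)^\beta y\rangle,
\qquad x\in\dom(A),\ y\in\dom(B).
\]
If $\alpha+\beta\le1$, then \eqref{eq:inv} holds for all admissible $\cL$. For
every pair of exponents with $\alpha+\beta>1$ the conclusion can fail, even
when $\dom(A)=\dom(B)$.
\end{corollary}

\begin{proof}
Let $\alpha+\beta\le1$. Interchanging $A$ and $B$ if necessary, we may assume
that $\beta\le1/2$. By density, the identity then holds for all $y\in Q(B)$,
and in particular for $y\in\dom(A)$. Put $\Lambda=A-a$. By the Heinz
inequality, $(B-a)^\beta\Lambda^{-\beta}$ is bounded. So
$L'=L(B-a)^\beta\Lambda^{\alpha-1}$ is compact, and
$(q_B-q_A)(x,y)=\langle\Lambda^\alpha x,L'\Lambda^{1-\alpha}y\rangle$ on
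$\dom(A)$. Lemma~\ref{lem:interp} and Theorem~\ref{thm:weyl} give
\eqref{eq:inv}.

For $\alpha+\beta>1$, take $a=0$, $A=1\oplus\diag(n)$ and $B=1\oplus\diag(2n)$
on $\ell^2\oplus\ell^2$. Then $L=0\oplus\diag(2^{-\beta}n^{1-\alpha-\beta})$ is
compact. However $A\not\sim B$, and $I(A)=[1,\infty)\neq\se(A)$. By
Theorem~\ref{thm:main}(i), \eqref{eq:inv} fails for some $\cL$.
\end{proof}

\end{document}
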